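\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\usepackage{amssymb}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Infinitely based varieties of Engel Lie algebras]
{The least Engel index of an infinitely based\\ solvable variety of Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over any field of characteristic $p>2$ we prove that every solvable variety of $(p+1)$-Engel Lie algebras is finitely based,
and we construct a solvable, and hence locally finite, variety of $(p+2)$-Engel Lie algebras which is not.
In characteristic $2$ the corresponding indices are $2$ and $3$.
This replaces the index $p^2+2$ in a theorem of Drensky by the least one possible for solvable varieties.
\end{abstract}

\maketitle

Throughout, $K$ is a finite or infinite field of characteristic $p>0$.
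Lie products are read from the left, so that $xyz=(xy)z$ and $xy^m=x(\ad y)^m$.
We write $L^i$ for the terms of the lower central series of $L$, and $L',L'',\ldots$ for those of the derived series.
As usual, $\mathfrak A$ is the abelian variety and ${\mathfrak N}_c$ is the variety of algebras nilpotent of class at most $c$.
An algebra is $m$-Engel if it satisfies $x_1x_2^m=0$.
Gruenberg \cite{G} proved that solvable Engel Lie algebras are locally nilpotent, so all solvable Engel varieties are locally finite.

The first infinitely based varieties of Lie algebras are due to Vaughan-Lee \cite{VL1} for $p=2$ and to Drensky \cite{D1} for all $p$.
Locally finite ones were found by Volichenko for $p=2$ (see \cite{D2}) and by Drensky \cite{D2} for all $p$.
The variety in \cite{D2} is solvable of length $3$ and $(p^2+2)$-Engel.
In the other direction, Higgins \cite{H} showed that solvable $m$-Engel algebras are nilpotent if $m<p$.
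Bryant and Vaughan-Lee \cite{BV} showed that over a field of characteristic different from $2$ every subvariety of ${\mathfrak N}_2{\mathfrak A}$ is finitely based.
A recent survey is \cite{D3}. We find the exact Engel index at which the finite basis property of solvable varieties is lost.

\begin{theorem}\label{main}
Let $e(2)=3$, and let $e(p)=p+2$ for $p>2$.
An infinitely based solvable variety of $m$-Engel Lie algebras over $K$ exists if and only if $m\geq e(p)$.
For these $m$ it can be chosen solvable of length $3$.
\end{theorem}

For odd $p$ the two halves of this statement are Theorems \ref{example} and \ref{positive}.
Theorem \ref{central} gives the example for $p=2$. It also lowers the index $p^2+2$ to $2p$ under the two structural identities used in \cite{D2}.

\begin{theorem}\label{example}
Let $p>2$. The identities
\begin{equation}\label{an2}
(x_1x_2x_3)(x_4x_5x_6)=0,\qquad x_1x_2^{p+2}=0,
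\end{equation}
\begin{equation}\label{cycles}
y_1y_2y_3(x_1x_2)^{p-1}(x_2x_3)^{p-1}\cdots(x_{k-1}x_k)^{p-1}(x_kx_1)^{p-1}=0,\quad k\geq 4,
\end{equation}
define a locally finite infinitely based variety.
Moreover, no identity in {\rm(\ref{cycles})} follows from the others together with {\rm(\ref{an2})}.
\end{theorem}

Cycles of commutators were used in characteristic $2$ by Vaughan-Lee \cite{VL2}.
Split extensions like the one in Step 3 go back to the $(p+2)$-Engel examples of Gupta and Levin \cite{GL}.
The functional in Step 1 was suggested by the modified traces of \cite{GPT}. The proof has four steps.

\medskip

1. Fix $n\geq 4$ and a vector space $E$ with basis $e_1,\ldots,e_n$.
Let $B$ be the symmetric algebra of $\Lambda^2E$. It is the polynomial algebra in the elements $c_{ij}=e_i\wedge e_j$, $i<j$.
Define a homomorphism
\[
\theta:B\to K[a_1,b_1,\ldots,a_n,b_n],\qquad \theta(c_{ij})=a_ib_j-a_jb_i.
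\]
For $i\neq j$ and $f\in B$, let $\psi_{ij}(f)$ be the coefficient in $\theta(f)$ of the monomial
\[
\mu_{ij}=a_i^{2p-2}b_j^{2p-2}\prod_{l\neq i,j}(a_lb_l)^{p-1}.
\]
We claim that $\psi_{ij}$ does not depend on $i$ and $j$.

It is enough to consider a monomial $f$ in which every index occurs exactly $2p-2$ times, since all $\psi_{ij}$ vanish on the other monomials.
Such an $f$ has degree $n(p-1)$. Fix $i$, and substitute $a_i=1$, $b_i=0$ and $a_l=z_l$, $b_l=1$ for $l\neq i$.
Then $\theta(c_{il})$ becomes $1$, and $\theta(c_{ll'})$ becomes $z_l-z_{l'}$ for $l,l'\neq i$.
So $\theta(f)$ becomes a form $g$ of degree $(n-2)(p-1)$ in the differences of the $z_l$.
Since $\theta(f)$ is homogeneous of degree $2p-2$ in each pair $a_l,b_l$, the scalar $\psi_{ij}(f)$ is the coefficient of $\prod_{l\neq i,j}z_l^{p-1}$ in $g$.

Choose $r\neq i$ and write $g$ as a form in the $n-2$ differences $z_l-z_r$, $l\neq i,r$.
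Only one monomial of degree $(n-2)(p-1)$ in these differences has all its exponents less than $p$. Hence, for some $\kappa\in K$,
\[
g\equiv\kappa\prod_{l\neq i,r}(z_l-z_r)^{p-1}
\]
modulo the ideal generated by all $z_l^p$.
For every $j\neq i$, including $j=r$, the coefficient of $\prod_{l\neq i,j}z_l^{p-1}$ on the right is $\kappa$.
Thus $\psi_{ij}(f)$ does not depend on $j$.

Interchanging $a_l$ and $b_l$ for all $l$ multiplies $\theta(f)$ by $(-1)^{n(p-1)}=1$. So $\psi_{ij}(f)=\psi_{ji}(f)$, and the claim follows.
We denote the common functional by $\psi$.

\medskip

2. The functional $\psi$ is invariant under $SL(E)$.
Indeed, this group is generated by the transvections $e_r\mapsto e_r+\lambda e_s$.
Such a transvection corresponds under $\theta$ to the substitution $a_r\mapsto a_r+\lambda a_s$, $b_r\mapsto b_r+\lambda b_s$.
Since $n\geq4$, we may compute $\psi$ as $\psi_{ij}$ with $i,j\notin\{r,s\}$.
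The substitution fixes $a_i,b_i,a_j,b_j$ and induces a graded automorphism of order dividing $p$ on
\[
K[a_l,b_l\mid l\neq i,j]/(a_l^p,b_l^p\mid l\neq i,j).
\]
The top component of this algebra is spanned by $\prod_{l\neq i,j}(a_lb_l)^{p-1}$.
As it is one-dimensional, the automorphism is the identity on it. So $\psi_{ij}$ is preserved.

Consider the ideal $I=\{f\in B\mid\psi(fB)=0\}$. It has the following properties.

(i) $I$ contains all forms of degree greater than $n(p-1)$. This is clear from the degree of $\mu_{ij}$.

(ii) If $V\subset E$ is a subspace of dimension $k$, $1\leq k<n$, then $I$ contains every product $f$ of more than $(k-1)(p-1)$ elements of $\Lambda^2V$.
By the invariance of $\psi$ we may assume that $V$ is spanned by $e_1,\ldots,e_k$.
Then every monomial of $\theta(f)$ has degree greater than $(k-1)(p-1)$ in $b_1,\ldots,b_k$, and so does not divide $\mu_{1n}$.

(iii) The element $f_n=(c_{12}c_{23}\cdots c_{n-1,n}c_{n1})^{p-1}$ is not in $I$.
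Indeed, $\psi_{1n}(f_n)$ is the coefficient of $(z_2\cdots z_{n-1})^{p-1}$ in $\prod_{l=2}^{n-1}(z_l-z_{l+1})^{p-1}$, which is $1$.

\medskip

3. Let $H=E\oplus\Lambda^2E$ be the free nilpotent Lie algebra of class $2$, with $e_ie_j=c_{ij}$.
The center of the enveloping algebra $U(H)$ contains $B$ and $e_1^p,\ldots,e_n^p$.
Let $A$ be the factor algebra of $U(H)$ by the ideal generated by $I$ and $e_1^p,\ldots,e_n^p$.
By the Poincar\'e--Birkhoff--Witt theorem, $A$ is a free $B/I$-module with basis
\begin{equation}\label{pbw}
e_1^{m_1}\cdots e_n^{m_n},\qquad 0\leq m_i<p.
\end{equation}
Recall Jacobson's formula: in an associative $K$-algebra, $(u+v)^p-u^p-v^p$ is a homogeneous Lie polynomial of degree $p$ in $u,v$,
and its part linear in $v$ is the commutator $[v,u,\ldots,u]$.
Since $p>2$ and $H^3=0$, the map $h\mapsto h^p$ from $H$ to $A$ is additive.
By (ii) with $k=2$ we have $c_{ij}^p\in I$. Therefore $h^p=0$ in $A$ for all $h\in H$.

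Let $L_n=A\oplus H$ be the split extension in which $A$ is an abelian ideal and $H$ acts on $A$ by right multiplication.
Then $L_n^3\subseteq A$, which gives the first identity in (\ref{an2}).
Also $x_1x_2^2\in A$ and $A(\ad x_2)^p=0$ for all $x_1,x_2\in L_n$, which gives the second.

\medskip

4. Evaluate (\ref{cycles}) in $L_n$, and let $v_i$ be the component of $x_i$ in $E\subset H$.
The value is the element $y_1y_2y_3\in A$ multiplied by
\[
\big((v_1\wedge v_2)(v_2\wedge v_3)\cdots(v_k\wedge v_1)\big)^{p-1}\in B.
\]
This form has degree $k(p-1)$. It lies in $I$ by (i) if $k>n$, and by (ii) if $k<n$.

If $k=n$, take $y_1=1\in A$, and take $y_2=e_1$, $y_3=e_2$, $x_i=e_i$ in $H$.
The value is $f_n$ times one of the basis elements (\ref{pbw}), and it is nonzero by (iii).
Thus $L_n$ satisfies the $k$-th identity in (\ref{cycles}) exactly when $k\neq n$.
In particular, no finite part of the system (\ref{an2}), (\ref{cycles}) implies all of it, and Theorem \ref{example} is proved.

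\medskip

For the positive result we need only the complete linearization of the $(p+1)$-Engel identity,
\begin{equation}\label{sym}
\sum_{\sigma\in S_{p+1}}yx_{\sigma(1)}\cdots x_{\sigma(p+1)}=0.
\end{equation}
Over any field it holds in every $m$-Engel algebra with $m\leq p+1$.

\begin{theorem}\label{positive}
Let $p>2$. Every solvable variety of Lie algebras over $K$ which satisfies {\rm(\ref{sym})} is contained in
${\mathfrak N}_2{\mathfrak A}\vee{\mathfrak N}_c$ for some $c$, and is finitely based.
\end{theorem}

As in \cite{BV} and \cite{Kr}, we study products of elements of the commutator ideal by means of modules over polynomial algebras.
The proof has seven steps. In the first six, $K$ is algebraically closed, $L$ is a solvable algebra satisfying (\ref{sym}), and $N=L'$.

\medskip

1. Let $u,x,y,h\in L$. Put $z=h+\lambda x$, where $\lambda$ is an indeterminate, and write $[\lambda]$ for the coefficient of $\lambda$.
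In (\ref{sym}) set $x_1=u$, $x_2=x$, $x_3=\cdots=x_{p+1}=h$, and divide by $-(p-1)!$. We obtain
\[
[\lambda]\sum_{j=0}^pu(yz^j)z^{p-j}=0.
\]
By Jacobson's formula, $[\lambda](\ad z)^p=\ad(xh^{p-1})$. Hence
\begin{equation}\label{basic}
(uy)(xh^{p-1})+[\lambda]\sum_{j=1}^pu(yz^j)z^{p-j}=0.
\end{equation}

\medskip

2. We show that $N$ is nilpotent. Suppose first that $M=L''$ is abelian, so that the operators $\ad h$, $h\in N$, commute on $M$.
Put $T=L^3$, and take $u\in M$, $h\in N$ in (\ref{basic}).
The first term vanishes, because $uy\in M$ and, as $p\geq3$, also $xh^{p-1}\in M$.

Consider the coefficients of $1$ and of $\lambda$ in $yz^j$, $j\geq1$.
With the single exception of $[\lambda]yz=yx$, they are sums of products containing both $y$ and $h$.
These products lie in $T$, and they lie in $M$ if $y\in N$. Since $MT$ is an ideal, (\ref{basic}) gives
\[
u(yx)h^{p-1}\in MT\quad(y\in L),\qquad u(yx)h^{p-1}=0\quad(y\in N).
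\]
Linearizing in $h$ and using $(p-1)!\neq0$, we find that
\[
M(\ad N)^p\subseteq MT,\qquad (MT)(\ad N)^{p-1}=0.
\]
So $N$ acts nilpotently on $M$.

In general we use induction on the derived length and the argument of P.~Hall's nilpotency criterion.
The inductive hypothesis, applied to $N$, says that $L''$ is nilpotent.
By the case just treated, $N$ acts nilpotently on $L''/L'''$.
Hence it acts nilpotently on each tensor power of this module, and so on each of the finitely many lower central factors of $L''$.
Therefore $N$ is nilpotent.

\medskip

3. Put $G_i=N^i/N^{i+1}$. These are modules over the symmetric algebra $S$ of the space $L/N$.
The multiplication of $L$ induces maps $G_i\otimes G_1\to G_{i+1}$.
The space $G_i\otimes G_1$ is a module over $P_2=S\otimes S$, and $G_1^{\otimes3}$ is a module over $P_3=S\otimes S\otimes S$.

For $x\in L$, let $\alpha(x),\beta(x),\gamma(x)$ be the copies of $x+N$ in the first, second and third tensor factor $S$.
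This defines $\ell(x)$ for every linear form $\ell$ in the symbols $\alpha,\beta,\gamma$.
In $P_2$ or $P_3$, let ${\mathfrak a}_\ell$ be the ideal generated by all $\ell(x)$, $x\in L$, and let $\mathfrak m$ be the ideal of polynomials without constant term.
Put
\[
{\mathfrak q}(\ell,\ell')=\prod_{\zeta^{p-2}=1}{\mathfrak a}_{\ell-\zeta\ell'}.
\]

Take $u\in N^i$ and read (\ref{basic}) in $G_{i+1}$. By the Leibniz rule, the sum in (\ref{basic}) is the image of
\[
(u\otimes yz)\sum_{j=1}^p\beta(z)^{j-1}\big(\alpha(z)+\beta(z)\big)^{p-j}=(u\otimes yz)\,\alpha(z)^{p-1}.
\]
Here we used $((\alpha+\beta)^p-\beta^p)/\alpha=\alpha^{p-1}$. Taking the coefficient of $\lambda$, we see that
\begin{equation}\label{key}
uy\otimes xh^{p-1}+uh^{p-1}\otimes yx-uxh^{p-2}\otimes yh,\qquad u\in G_i,\quad x,y,h\in L,
\end{equation}
lies in the kernel of $G_i\otimes G_1\to G_{i+1}$.

Let $W_i$ be the largest $P_2$-submodule contained in this kernel, and put
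\[
T_i=(G_i\otimes G_1)/W_i.
\]
The span of the elements (\ref{key}) is stable under all $\alpha(w)$, $w\in L$, because $u$ is arbitrary.
The kernel is stable under all $\alpha(w)+\beta(w)$. These two families generate the commutative algebra $P_2$.
Hence the elements (\ref{key}) lie in $W_i$, that is, they vanish in $T_i$.

\medskip

4. We prove that, for all $i$,
\begin{equation}\label{ann1}
T_i\,({\mathfrak a}_\alpha{\mathfrak a}_\beta)^{p-1}{\mathfrak q}(\alpha,\beta)=0.
\end{equation}
Let $J_i\subseteq P_2$ be the annihilator of $T_i$. If $x=v\in N$ in (\ref{key}), the third term vanishes,
and we get $uy\otimes vh^{p-1}=uh^{p-1}\otimes vy$ in $T_i$. After linearization in $h$ this says that
\begin{equation}\label{binomial}
\alpha(y)\beta(h_1)\cdots\beta(h_{p-1})-\beta(y)\alpha(h_1)\cdots\alpha(h_{p-1})\in J_i.
\end{equation}
Let $\mathfrak d$ be the ideal generated by all $\alpha(x)\beta(x')-\alpha(x')\beta(x)$.
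Multiply (\ref{binomial}) by $\alpha(x)$ and alternate in $x$ and $h_1$. The second term disappears, and we obtain
\[
{\mathfrak a}_\alpha{\mathfrak a}_\beta^{p-2}{\mathfrak d}\subseteq J_i.
\]
For fixed $x_1,\ldots,x_p$, the class of $\ell_1(x_1)\cdots\ell_p(x_p)$ modulo $\mathfrak d$ is a symmetric multilinear function of $\ell_1,\ldots,\ell_p$.
So it is a linear function of the binary form $\ell_1\cdots\ell_p\in K[\alpha,\beta]$. Since
\[
\alpha\beta\prod_{\zeta^{p-2}=1}(\alpha-\zeta\beta)=\beta\alpha^{p-1}-\alpha\beta^{p-1},
\]
it follows from (\ref{binomial}) that ${\mathfrak a}_\alpha{\mathfrak a}_\beta{\mathfrak q}(\alpha,\beta)\subseteq J_i+{\mathfrak d}$.
The two inclusions give ${\mathfrak a}_\alpha^2{\mathfrak a}_\beta^{p-1}{\mathfrak q}(\alpha,\beta)\subseteq J_i$, which implies (\ref{ann1}).

\medskip

5. For $i=1$ the factors ${\mathfrak a}_\alpha$ and ${\mathfrak a}_\beta$ can be removed:
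\begin{equation}\label{ann2}
T_1\,{\mathfrak q}(\alpha,\beta)^r=0,\qquad r=2p(p-1)+1.
\end{equation}
To see this, we work in $T_1/T_1{\mathfrak a}_\beta$.
There the first term of (\ref{key}) vanishes, because it equals $(uy\otimes xh)\beta(h)^{p-2}$.
Linearize the other two terms in $h$. Since $(p-1)!=-1$ and $(p-2)!=1$ in $K$, we obtain
\begin{equation}\label{row}
\sum_{j=1}^p(u\otimes yz_j)\prod_{l\neq j}\alpha(z_l)=0,\qquad u\in G_1,\quad y,z_1,\ldots,z_p\in L.
\end{equation}
Now take $z_1,\ldots,z_{p+2}\in L$, and for $i\neq j$ put
\[
w_{ij}=(u\otimes z_iz_j)\prod_{l\neq i,j}\alpha(z_l)=-w_{ji}.
\]
For $i\neq k$, apply (\ref{row}) with $uz_k$ in place of $u$, with $y=z_i$, and with the remaining $p$ elements $z_l$.
This gives $\sum_{j\neq i,k}w_{ij}=0$. Hence $w_{ik}=\sum_{j\neq i}w_{ij}$ does not depend on $k$, and
\[
w_{12}=w_{13}=-w_{31}=-w_{32}=w_{23}=w_{21}=-w_{12}.
\]
So $w_{12}=0$. The products $z_1z_2$ span $G_1$, and therefore $T_1{\mathfrak a}_\alpha^p\subseteq T_1{\mathfrak a}_\beta$.

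Since ${\mathfrak m}={\mathfrak a}_\alpha+{\mathfrak a}_\beta$, we have $T_1{\mathfrak m}^p\subseteq T_1{\mathfrak a}_\beta$.
The interchange of the factors of $G_1\otimes G_1$ preserves $W_1$, so also $T_1{\mathfrak m}^p\subseteq T_1{\mathfrak a}_\alpha$.
Consequently $T_1{\mathfrak m}^{2p(p-1)}\subseteq T_1({\mathfrak a}_\alpha{\mathfrak a}_\beta)^{p-1}$.
As ${\mathfrak q}(\alpha,\beta)\subseteq{\mathfrak m}$, (\ref{ann2}) follows from (\ref{ann1}).

\medskip

6. We prove that, for some $s$,
\begin{equation}\label{triple}
v_1v_2v_3\in N^4\quad\text{for all } v_1\in L^{s+2},\ v_2,v_3\in N.
\end{equation}
Let $\pi:G_1^{\otimes3}\to G_3$ be given by $\pi(u\otimes v\otimes w)=uvw$.
Let $J$ be the ideal of all $f\in P_3$ such that $\pi(G_1^{\otimes3}f)=0$. Then $J$ contains the three ideals
\begin{equation}\label{three}
{\mathfrak q}(\alpha,\beta)^r,\qquad
({\mathfrak a}_{\alpha+\beta}{\mathfrak a}_\gamma)^{p-1}{\mathfrak q}(\alpha+\beta,\gamma),\qquad
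{\mathfrak q}(\alpha,\gamma)^r{\mathfrak q}(\beta,\gamma)^r.
\end{equation}
For the first, this follows from (\ref{ann2}).
For the second, it follows from (\ref{ann1}) with $i=2$, since the map $u\otimes v\otimes w\mapsto uv\otimes w$ carries the actions of $\alpha+\beta$ and $\gamma$ to those of $\alpha$ and $\beta$.
For the third, write $uvw=uwv+u(vw)$ and apply (\ref{ann2}) to each summand.

Each ideal in (\ref{three}) is a product of ideals ${\mathfrak a}_\ell$.
Choose a factor ${\mathfrak a}_{\ell_i}$ of the $i$-th product, $i=1,2,3$. We claim that $\ell_1,\ell_2,\ell_3$ are linearly independent.
Otherwise they have a common zero $(a,b,c)\neq(0,0,0)$ in $K^3$. The vanishing of $\ell_1$ and $\ell_3$ gives
\[
a^{p-2}=b^{p-2}=c^{p-2}=\kappa
\]
for some $\kappa$. So $\kappa,a,b,c$ are all nonzero. Also $a+b\neq0$, since $p-2$ is odd and $\kappa\neq-\kappa$.
Now the vanishing of $\ell_2$ gives $(a+b)^{p-2}=\kappa$. Hence
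\[
\kappa(a+b)^2=(a+b)^p=a^p+b^p=\kappa(a^2+b^2),
\]
and $2ab=0$, a contradiction.

Thus ${\mathfrak a}_{\ell_1}+{\mathfrak a}_{\ell_2}+{\mathfrak a}_{\ell_3}={\mathfrak m}$ for every choice of factors.
For any ideals we have $({\mathfrak c}+{\mathfrak a})({\mathfrak c}+{\mathfrak b})\subseteq{\mathfrak c}+{\mathfrak a}{\mathfrak b}$.
Repeated use of this inclusion shows that the sum of the ideals (\ref{three}) contains a finite product of ideals
${\mathfrak a}_{\ell_1}+{\mathfrak a}_{\ell_2}+{\mathfrak a}_{\ell_3}$.
So ${\mathfrak m}^s\subseteq J$ for some $s$. In particular ${\mathfrak a}_\alpha^s\subseteq J$, and this is (\ref{triple}).

\medskip

7. Now let $K$ be arbitrary. Let $\mathfrak V$ be the variety defined by (\ref{sym}) and the identity of solvability of some length,
and let $F$ be its free algebra of countable rank.
Both identities are multilinear. So $F$ is graded by degree, and Steps 1--6 apply to $L=\overline K\otimes F$.
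Choose $t$ with $N^{t+1}=0$ and put $c=t(s+1)$.

Let $3\leq k\leq t$. The space $N^k\cap L^{c+1}$ is spanned by products $v_1\cdots v_k$ of total degree greater than $c$, with homogeneous $v_j\in N$.
In such a product some $v_j$ lies in $L^{s+2}$.
By the Jacobi identity, the product is a linear combination of left normed products of the same factors which begin with $v_j$.
By (\ref{triple}) these lie in $N^{k+1}$.
Hence $N^3\cap L^{c+1}\subseteq N^{t+1}=0$. It follows that the ideal $Q=(F')^3$ satisfies
\begin{equation}\label{meet}
Q\cap F^{c+1}=0,
\end{equation}
that is, ${\mathfrak V}\subseteq{\mathfrak N}_2{\mathfrak A}\vee{\mathfrak N}_c$.

Let $I_1\subseteq I_2\subseteq\cdots$ be verbal ideals of $F$.
Since $F/Q\in{\mathfrak N}_2{\mathfrak A}$, the chain $I_j+Q$ stabilizes by the theorem of Bryant and Vaughan-Lee stated at the beginning of the paper.
The chain $(I_j\cap Q)+F^{c+1}$ also stabilizes, because a verbal ideal of $F/F^{c+1}$ is determined by its intersection with
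the finite dimensional subalgebra on the first $c$ generators.
By (\ref{meet}) the chain $I_j\cap Q$ stabilizes, and hence so does the chain $I_j$.
As $\mathfrak V$ is finitely based, all its subvarieties are finitely based. Theorem \ref{positive} is proved.

\medskip

The variety in \cite{D2} satisfies the identities
\begin{equation}\label{drensky}
\begin{gathered}
(x_1x_2)(x_3x_4)\cdots(x_{2p-1}x_{2p})x_{2p+1}=0,\\
((x_1x_2)(x_3x_4))((x_5x_6)(x_7x_8))=0.
\end{gathered}
\end{equation}
Our second example keeps them. Let $z$ be an additional variable, and put
\[
\{v_1,\ldots,v_p\}=
\begin{cases}
v_1v_2,&\text{if }p=2,\\
(v_1zv_2+v_2zv_1)v_3\cdots v_p,&\text{if }p>2.
\end{cases}
\]
For $k\geq2p-1$ define
\[
w_k=\sum\{xy_{i_1},\ldots,xy_{i_{p-1}},\,xy_{i_p}y_{j_1}\cdots y_{j_{k-p}}\}.
\]
The sum is over $1\leq i_1<\cdots<i_p\leq2p-1$, and $j_1<\cdots<j_{k-p}$ are the remaining elements of $\{1,\ldots,k\}$.

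\begin{theorem}\label{central}
Let $m=3$ if $p=2$, and $m=2p$ if $p>2$. None of the identities $w_k=0$, $k\geq2p-1$,
follows from the others together with {\rm(\ref{drensky})} and $x_1x_2^m=0$.
Hence all these identities together define a locally finite infinitely based variety.
\end{theorem}

The algebras below are variants of those in \cite{VL1}, \cite{D1} and \cite{D2}.
In view of the earlier work of Vaughan-Lee and Volichenko, we claim no priority for the case $p=2$. The proof has three steps.

\medskip

1. Fix $n\geq2p-1$. Let $R=K[t_1,\ldots,t_n]/(t_1^2,\ldots,t_n^2)$, let $D$ be the span of $t_1,\ldots,t_n$,
and let $\tau:R\to K$ be the coefficient of $t_1\cdots t_n$. Then $\xi^p\in K$ for $\xi\in R$, and $t^p=0$ for $t\in D$.
Also $\tau$ vanishes on products of $k\neq n$ elements of $D$.

Let $p=2$. On $C_n=Dh\oplus Re\oplus Kc$ define a commutative multiplication in which $c$ annihilates everything and
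\[
(sh)(th)=0,\qquad(\xi e)(th)=t\xi e,\qquad(\xi e)(\eta e)=\tau(\xi\eta)c.
\]
It is alternating, since $\tau(\xi^2)=0$. The Jacobi identity follows from the commutativity and associativity of $R$.
The ideal $C_n''$ lies in $Kc$, so (\ref{drensky}) holds.
For $x=th+\xi e$ and $y=sh+\eta e$ we have $yx^2\equiv st\xi e$ modulo $Kc$. Hence $yx^3=\xi^2\tau(st)c=0$, and $C_n$ is $3$-Engel.

\medskip

2. Let $p>2$. Let $\mathfrak g$ be the Lie algebra with basis $h,e,g_0,\ldots,g_p$ and multiplication
\[
eh=e,\qquad g_ih=ig_i,\qquad g_ie=g_{i+1},\qquad g_ig_j=0,
\]
where $g_{p+1}=0$. It is graded by $\deg h=0$, $\deg e=1$, $\deg g_i=i$, and $g_p$ is central.
The ideal ${\mathfrak g}'$ lies in positive degrees, and ${\mathfrak g}''$ lies in the span of the $g_i$. So $\mathfrak g$ satisfies (\ref{drensky}).
Consider the subalgebra
\[
\widetilde C=Dh+Kg_0+Re+Rg_1+\cdots+Rg_p\subset R\otimes{\mathfrak g}.
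\]
Put $C_n=\widetilde C/(\ker\tau)g_p$, and let $c\neq0$ be the image of $t_1\cdots t_ng_p$. Then $C_n$ satisfies (\ref{drensky}).

Let $x=th+\xi e+g\in\widetilde C$, where $g=\sum\mu_ig_i$ and $\mu_0\in K$. Two applications of Jacobson's formula give
\[
(\ad x)^p=\xi^p(\ad e)^p+\ad(u+v),\qquad u=t^{p-1}\xi e,\quad v=g(th+\xi e)^{p-1}.
\]
The operator $\xi^p(\ad e)^p$ maps $\widetilde C$ into $Kg_p$, so it induces zero on $C_n$.
Clearly $(\ad u)^2=(\ad v)^2=0$. Modulo multiples of $t$ we have $v\equiv\xi^{p-1}(\mu_0g_{p-1}+\mu_1g_p)$.
Hence, for $y\in\widetilde C$ with $h$-component $sh$,
\[
y(u+v)^2=\mu_0\xi^pt^{p-1}(yeg_{p-1}+yg_{p-1}e)\in Kst^{p-1}g_p.
\]
This is zero in $C_n$, because $n>p$. So $C_n$ is $2p$-Engel.

Let $v_1,\ldots,v_p\in\widetilde C'$ have components $\eta_je+\nu_jg_1$ of degree $1$, and let $z\in\widetilde C$ have component $sh+\mu g_0$ of degree $0$.
Modulo terms of degree greater than $1$ we have $v_jz\equiv sv_j-\mu\eta_jg_1$.
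So the component of degree $2$ of $v_1zv_2+v_2zv_1$ is $-2\mu\eta_1\eta_2g_2$, and
\[
\{v_1,\ldots,v_p\}=-2\mu\,\eta_1\cdots\eta_p\,g_p.
\]

\medskip

3. In both cases, for $v_j\in C_n'$ with $e$-components $\eta_je$, we have
\[
\{v_1,\ldots,v_p\}=\kappa\,\tau(\eta_1\cdots\eta_p)c,
\]
where $\kappa=1$ if $p=2$, and $\kappa=-2\mu\in K$ if $p>2$.
Let $x$ and $y_i$ have components $th+\xi e$ and $s_ih+\xi_ie$ in $Dh+Re$. Then $w_k=\kappa\tau(\rho)c$, where
\begin{align*}
\rho&=\sum_{|X|=p}\ \prod_{i\in X}(\xi s_i-t\xi_i)\prod_{j\notin X}s_j\\
&=\sum_{|Y|\leq p}\binom{2p-1-|Y|}{p-1}\xi^{p-|Y|}(-t)^{|Y|}\prod_{i\in Y}\xi_i\prod_{j\notin Y}s_j.
\end{align*}
Here $X,Y\subseteq\{1,\ldots,2p-1\}$ and $1\leq j\leq k$.
For $0<|Y|<p$ the binomial coefficient is divisible by $p$. The terms with $|Y|=p$ vanish, since $t^p=0$. Therefore
\[
w_k=\kappa\,\xi^p\,\tau(s_1\cdots s_k)c.
\]
This is always zero if $k\neq n$. If $k=n$, it is nonzero for $x=e$, $y_i=t_ih$ and, when $p>2$, $z=g_0$. Theorem \ref{central} is proved.

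\begin{proof}[Proof of Theorem {\rm\ref{main}}]
For $m\geq e(p)$ take the variety of Theorem \ref{example} if $p>2$, and that of Theorem \ref{central} if $p=2$. Both are solvable of length $3$.

Let $m<e(p)$. If $p>2$, apply Theorem \ref{positive}.
If $p=2$, the identity $x_1x_2^2=0$ makes $x_1x_2x_3$ alternating, and the Jacobi identity gives $3x_1x_2x_3=0$.
So the variety is nilpotent, and hence finitely based.
\end{proof}

The continuum of varieties found in \cite{D2} appears at the same index.

\begin{corollary}
If $m\geq e(p)$, the solvable varieties of $m$-Engel Lie algebras over $K$ contain a chain ordered like the real numbers.
If $m<e(p)$, they satisfy the descending chain condition, and over a finite or countable field there are at most countably many of them.
\end{corollary}

\begin{proof}
For the first statement we use the argument which \cite{D2} attributes to Ol'shanski\u{\i}.
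Index the independent identities of Theorem \ref{example}, or of Theorem \ref{central} if $p=2$, by the rational numbers.
For a real number $a$, keep only those with index greater than $a$, together with the finitely many other identities of the theorem.
The resulting varieties increase strictly with $a$.
The second statement holds because, by Theorem \ref{main}, all the varieties in question are finitely based.
\end{proof}

\begin{remark}
The first identity in (\ref{an2}) defines ${\mathfrak A}{\mathfrak N}_2$.
Together with \cite{VL2}, Theorem \ref{example} shows that this variety has infinitely based subvarieties in every positive characteristic.
In characteristic $0$ it has none, by a theorem of Volichenko (see \cite{D3}).
\end{remark}

\begin{remark}
The varieties in Theorem \ref{positive} need not be nilpotent, even when they are $(p+1)$-Engel.
For example, the metabelian subalgebras $Dh+Re$ of $R\otimes{\mathfrak g}$ are $(p+1)$-Engel and have unbounded nilpotency class.
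\end{remark}

\begin{remark}
For $p=2$ the proof shows that Theorem \ref{main} also holds without the assumption of solvability.
For $p>2$ we make no claim about nonsolvable varieties. By a theorem of Razmyslov \cite{R}, for $p\geq5$ these exist already at the Engel index $p-2$.
Nor do we claim that $2p$ is the least index possible under the identities (\ref{drensky}).
\end{remark}

\end{document}
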